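\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KGW}{\mathbb{G}W}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\title[Invariance and localization in hermitian $K$-theory]{A direct proof of derived invariance and localization in hermitian $K$-theory}
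\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlichting's theorem that, when $2$ is invertible, the Grothendieck-Witt spectra of dg categories with weak equivalences and duality are invariant under derived equivalences and turn Morita exact sequences into homotopy fibrations.
Invariance holds because symmetric forms are a retract of bilinear forms.
Localization holds because isotropic objects lift along a Verdier quotient.
We use no additivity, fibration or cofinality theorem for $K$-theory or hermitian $K$-theory, no Witt groups and no Bott sequence.
\end{abstract}

\maketitle

\section*{Introduction}

Two theorems allow one to study algebraic $K$-theory through triangulated categories: Thomason's invariance under derived equivalences \cite[1.9.8]{TT} and Waldhausen's Fibration Theorem \cite[1.6.4]{Wal85}.
Their hermitian counterpart is the main result of \cite{Sch17}, stated there as Theorems 6.5, 6.6, 8.9 and 8.10.
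It concerns dg categories with weak equivalences and duality over a ring containing $\frac12$.
A form functor which is an equivalence on associated triangulated categories induces an equivalence of Grothendieck-Witt spectra, and a sequence which is exact on associated triangulated categories induces homotopy fibrations
$$GW^{[m]}(\A_0)\to GW^{[m]}(\A_1)\to GW^{[m]}(\A_2).$$
For the Karoubi-Grothendieck-Witt spectra $\KGW^{[m]}$, the hypotheses need only hold up to direct factors.
In this article we prove all four statements directly, in the same generality (Theorems \ref{thm:inv}, \ref{thm:loc}, \ref{thm:Kinv} and \ref{thm:Kloc}).

The known proofs pass through other invariants.
Schlichting starts from the Additivity and Fibration Theorems of \cite{Sch10}, derives the Bott sequence, identifies the negative groups with Balmer's Witt groups, and climbs up from these and from $K$-theory by Karoubi induction.
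For $\KGW$ he also uses cofinality.
The modern route compares $GW$ with the Grothendieck-Witt spectrum of a Poincar\'e $\infty$-category \cite[Appendix B]{CDH2}, \cite{MS}.
Localization is then inherited from $K$- and $L$-theory through the fibration $K_{hC_2}\to GW\to L$ of \cite{CDH2}, which again rests on additivity; see \cite{CDH4} for the Morita version.
That theory is more general, since it does not invert $2$.
Even for $K$-theory, the streamlined account in \cite{HLS} proves additivity first.

Our proof consists of two observations.
The first is that $b\mapsto\frac12(b+b^t)$ retracts a union of components of the category of non-degenerate \emph{bilinear} forms onto the category $(w\E)_h$ of non-degenerate symmetric forms, and that the space of bilinear forms is a homotopy pull-back of copies of $|w\E|$.
Hence every equivalence or homotopy cartesian square of spaces $|w\E|$ induces one of spaces $|(w\E)_h|$ (Theorem \ref{thm:transfer}).
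This gives invariance.
The second is that an edge of the hermitian $S_\bullet$-construction is a symmetric space together with an isotropic object mapping to it, and that the lifts of an isotropic object along a Verdier quotient form a contractible category (Proposition \ref{prop:lifts}).
This gives localization, with no need to treat split sequences first.

Many ingredients have precedents.
Averaging is used on $\pi_0$ in \cite[Lemma 3.9]{Sch17}, and the space of forms is analysed fibrewise over $|w\E|$ in \cite[Appendix B]{CDH2}.
Proposition \ref{prop:surgery} is a strict version of Ranicki's algebraic surgery \cite{Ran} in the form given to it in \cite{CDH2}.
Lemma \ref{lem:criterion} is a variant of Steimle's local-to-global principle \cite{Ste}, with contractible categories of lifts in place of cartesian lifts; compare \cite[Lemma 1.4.B]{Wal85}, \cite{Rez} and \cite{AF}.
Lifting surgeries is how \cite{CDH2} proves additivity for split sequences.
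What I have not found elsewhere is the retraction at the level of categories and the use of lifting for arbitrary Verdier quotients.

The article is organized as follows.
Section \ref{sec:diagrams} contains no forms. It compares some diagram categories and quotes Cisinski's approximation theorem, the one substantial result that we import.
Sections \ref{sec:retract} and \ref{sec:lifting} establish the two observations.
Section \ref{sec:GW} deduces the theorems for $GW$, and Section \ref{sec:KGW} those for $\KGW$.
From \cite{Sch17} the proofs take only definitions.

\section{Diagrams and weak equivalences}\label{sec:diagrams}

All categories are small, and a functor is called a homotopy equivalence if it induces one on classifying spaces.
We use Quillen's Theorems A and B and their corollaries \cite[\S1]{Qui}.
In particular, a fibred category with contractible fibres is homotopy equivalent to its base.

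\subsection{Complicial categories}
By a \emph{complicial category} $\E=(\E,w)$ we mean a complicial exact category with weak equivalences \cite[\S3.2]{Sch11}.
The examples we need are the category $Z^0\A$ of closed degree zero maps in a pretriangulated dg category with weak equivalences, and categories of diagrams in it with the pointwise structure.
We use the following standard properties.

The category $\T\E=w^{-1}\E$ is triangulated, conflations give exact triangles, and $w$ is the set of maps which are invertible in $\T\E$.
The objects which vanish in $\T\E$ are called \emph{acyclic} and form a complicial subcategory $\E^w$.
They make up the component of $0$ in $w\E$, and $0$ is initial in this component.
A deflation lies in $w$ if and only if its kernel is acyclic.
Such \emph{trivial deflations} are therefore stable under pull-back.
There are a natural inflation $X\mono CX$ and a natural deflation $PX\epi X$ with $CX$ and $PX$ contractible, hence acyclic for any choice of $w$.

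A functor is \emph{exact} if it preserves conflations and weak equivalences.
It is a \emph{derived equivalence} if moreover it induces an equivalence on $\T$.

\begin{theorem}[Cisinski {\cite[Th\'eor\`eme 2.9]{Cis10}}; see also {\cite[\S7.6]{Cis19}}]\label{thm:cisinski}
Let $\E\to\E'$ be a derived equivalence of complicial categories.
Then $w\E\to w\E'$ is a homotopy equivalence, and $\Fun([n],\E)\to\Fun([n],\E')$ is a derived equivalence for every $n$.
\end{theorem}

This is the fact behind Thomason's theorem in $K$-theory.
It holds whether or not $2$ is invertible, whereas its analog for forms does not \cite[Proposition 2.1]{Sch17}.

\begin{lemma}\label{lem:fibres}
\begin{enumerate}
\item Let $\mathcal Y\to w\E$ be the category of elements of a presheaf of sets $F$ on $w\E$.
Its homotopy fibre over $X$ is the category of triples $(Y,s,y)$ with $s\in F(Y)$ and $y:Y\epi X$ a trivial deflation.
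\item Any pull-back of the last vertex functor $w\Fun([n],\E)\to w\E$ along a functor $\mathcal X\to w\E$ is a homotopy pull-back.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Brown's factorization argument \cite{Bro}.
A weak equivalence $X\to X'$ is the composite of $X\to X\oplus PX'$, a section of a trivial deflation, and a trivial deflation $X\oplus PX'\epi X'$.
So a functor $w\E\to\mathrm{Cat}$ which sends trivial deflations to homotopy equivalences sends all maps to homotopy equivalences.
This applies to the comma categories $\mathcal Y/X$ in (1) and to the fibres over $X$ in (2).
Indeed, in both cases composition with a trivial deflation has a right adjoint, given by pull-back.

In (2), the functor and its pull-backs are cofibred, so by Theorem B their fibres are their homotopy fibres.
In (1), Theorem B shows that the homotopy fibre is $\mathcal Y/X$, the category of triples $(Y,s,y)$ with $y\in w$.
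It deforms into the stated full subcategory by the natural map $(Y,s,y)\to(Y\oplus PX,\ \mathrm{pr}_Y^*s,\ Y\oplus PX\epi X)$.
\end{proof}

\subsection{Models for the $\RR_\bullet$-construction}
Let $\underline n=\{n'<\dots<0'<0<\dots<n\}$.
An object of $\RR_n\E$ is a diagram $(X_{ab})_{a\le b}$ indexed by the arrows of $\underline n$, such that $X_{aa}=0$ and $X_{ab}\to X_{ac}\to X_{bc}$ is a conflation for $a\le b\le c$.
Thus $\RR_\bullet\E$ is the edgewise subdivision of $S_\bullet\E$, and the $i$-th vertex of $X$ is $X_{i'i}$.
Up to canonical isomorphism, $X$ is its last vertex $M=X_{n'n}$ together with the filtration
\begin{equation}\label{eq:flag}
T_{n-1}\mono\cdots\mono T_0\mono G_0\mono\cdots\mono G_{n-1}\mono G_n=M,
\end{equation}
where $T_i=X_{n'i'}$ and $G_i=X_{n'i}$.
We put $U_i=X_{in}=M/G_i$.

We need two further complicial categories.
Let $\Mon_k\E$ be the category of chains
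$$T_k\to\cdots\to T_0\to M\to U_0\to\cdots\to U_k$$
in which the composite $T_0\to U_0$ is zero.
Let $\Sq_n\E$ be the category of diagrams $Y:[n]^{op}\times[n]\to\E$ in which every square is homotopy cocartesian, or equivalently homotopy cartesian.

Suppose that $v\subset w$ are two sets of weak equivalences on $\E$.
A map in $\RR_n\E$, $\Fun([2n],\E)$ or $\Mon_k\E$ is a \emph{mixed} weak equivalence if it is pointwise in $w$ and its component at $M$ is in $v$.
Here $M$ is the last term in the case of $\Fun([2n],\E)$.
We write $u$ for the set of these maps.

\begin{lemma}\label{lem:models}
The following functors induce homotopy equivalences on categories of weak equivalences.
\begin{enumerate}
\item $\RR_{n+j}\E\to\RR_j\E\times_\E\Fun([2n],\E)$, which records the face on the vertices $n,\dots,n+j$ and the filtration \eqref{eq:flag} of the vertex $n$.
\item $\RR_{k+1}\E\to\Mon_k\E$, $X\mapsto(T,M,U)$.
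\item $\RR_n\E\to\Sq_n\E$, $X\mapsto(X_{j'i})_{j,i}$.
\end{enumerate}
For $j=0$ the functor in (1) is also a derived equivalence.
That functor and the one in (2) induce homotopy equivalences for the mixed weak equivalences as well.
\end{lemma}

\begin{proof}
A chain $Y_0\to\cdots\to Y_m$ can be modified functorially in two ways.
\begin{itemize}
\item[(C)] From left to right, add to each term the object $C$(new preceding term). The arrows become inflations, and the result projects to the old chain.
\item[(P)] From right to left, add to each term the object $P$(new following term). The arrows become deflations, and the old chain includes into the result.
\end{itemize}
If the chain is part of a larger diagram, the other arrows are extended by zero.
The comparison maps have contractible kernels or cokernels, so each operation is a deformation into a full subcategory, for pure and mixed weak equivalences alike.

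The functor in (1) is an equivalence onto the full subcategory where the chain consists of inflations, because refining a filtration at a subquotient is the same as filtering that subquotient.
Apply (C), and add the new summand of the last term to the object of $\RR_j\E$ as a constant simplex.
For $j=0$ this also gives an inverse on $\T$.

The functor in (2) is an equivalence onto the full subcategory where $M\to U_0\to\cdots\to U_k$ are deflations and $T_k\to\cdots\to T_0\to\ker(M\to U_0)$ are inflations.
Apply (P) to $M\to\cdots\to U_k$ and then (C) to $T_k\to\cdots\to M$.

For (3), let $\Gamma\subset[n]^{op}\times[n]$ consist of the pairs $(j,0)$ and $(n,i)$.
Restriction to $\Gamma$ identifies $\RR_n\E$ with the category of pairs of chains
$$G_0\epi G_0/T_{n-1}\epi\cdots\epi G_0/T_0,\qquad G_0\mono G_1\mono\cdots\mono G_n.$$
Applying (P) to the first chain and then (C) to the second shows that $w\RR_n\E\to w\Fun(\Gamma,\E)$ is a homotopy equivalence.
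So is $w\Sq_n\E\to w\Fun(\Gamma,\E)$.
An inverse sends $Z$ to the diagram of homotopy push-outs $\Cone(Z_{n0}\to Z_{j0}\oplus Z_{ni})$, and both composites map to the identity by natural weak equivalences.
\end{proof}

\section{Symmetric forms as a retract of bilinear forms}\label{sec:retract}

From now on, all complicial categories are $\Z[\frac12]$-linear.
A \emph{duality} on $\E$ is an exact functor $*:\E^{op}\to\E$ with a natural weak equivalence $\can_X:X\to X^{**}$ such that $\can_X^*\can_{X^*}=1$.
The \emph{transpose} of $b:X\to Y^*$ is $b^t=b^*\can_Y:Y\to X^*$.
A \emph{form functor} is an exact functor $F$ with a natural weak equivalence $\varphi:F*\to *F$ such that $b\mapsto\varphi\circ Fb$ commutes with transposition.

Let $N(\E)$ be the category of pairs $(X,b)$ where $b:X\to X^*$ is a weak equivalence.
Its morphisms are the weak equivalences $f$ with $b=f^*b'f$.
The category $(w\E)_h$ of \emph{symmetric spaces} is the full subcategory where $b=b^t$.
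Let $\Pi(\E)$ be the category of triples $(X,Y,b)$ where $b:X\to Y^*$ is a weak equivalence.
Its morphisms are the pairs $(f,g)$ of weak equivalences with $b=g^*b'f$.
All three categories are functorial for form functors.

\begin{lemma}\label{lem:bilinear}
The functor $\Pi(\E)\to w\E$, $(X,Y,b)\mapsto Y$, is a homotopy equivalence, and the following square is homotopy cartesian.
$$\xymatrix{N(\E)\ar[r]\ar[d]&\Pi(\E)\ar[d]\\ w\E\ar[r]^-{\Delta}&w\E\times w\E}$$
\end{lemma}

\begin{proof}
The first functor is fibred: the inverse image of $(X,Y',b)$ along $g:Y\to Y'$ is $(X,Y,g^*b)$.
Its fibre over $Y$ has the terminal object $(Y^*,Y,1)$.

Both vertical functors are categories of elements.
By Lemma \ref{lem:fibres}(1), the map between their homotopy fibres over $X$ and $(X,X)$ is the diagonal functor
$$\{Y\epi X,\ b:Y\to Y^*\}\longrightarrow\{Y\epi X,\ Z\epi X,\ b:Y\to Z^*\},$$
where all displayed maps are weak equivalences.
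It has the right adjoint $(Y,Z,b)\mapsto(Y\times_XZ,\ \mathrm{pr}_Z^*\,b\,\mathrm{pr}_Y)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\square$ be a commutative square of complicial categories with duality and form functors.
If $|w\square|$ is homotopy cartesian, then so is $|(w\square)_h|$.
In particular, a form functor which is a homotopy equivalence on $w\E$ is a homotopy equivalence on $(w\E)_h$.
\end{theorem}

\begin{proof}
By the first part of Lemma \ref{lem:bilinear}, $|\Pi(\square)|$ is homotopy cartesian.
By the second part, so is $|N(\square)|$, since homotopy limits commute.

The two functors out of the initial corner of $\square$ jointly reflect acyclicity.
Indeed, the objects with acyclic images form a homotopy pull-back of contractible components, so they are connected to $0$.
Taking cones, we see that the two functors jointly reflect weak equivalences.

Let $N^\circ(\E)\subset N(\E)$ be the full subcategory where $b+b^t$ is also a weak equivalence.
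It is a union of components.
By the previous paragraph, an object in the initial corner lies in $N^\circ$ if and only if its two images do.
Hence $|N^\circ(\square)|$ is homotopy cartesian.
Finally, the functors
$$(w\E)_h\subset N^\circ(\E)\longrightarrow(w\E)_h,\qquad (X,b)\mapsto\big(X,\tfrac12(b+b^t)\big),$$
are natural in $\E$ and compose to the identity.
A retract of a homotopy cartesian square is homotopy cartesian.
For the last assertion, take a square whose bottom row is $0\to0$.
\end{proof}

The categories $\RR_n\E$, $\Mon_k\E$ and $\Sq_n\E$ inherit dualities from $\E$:
$$(X^*)_{ab}=(X_{b'a'})^*,\qquad (T,M,U)^*=(U^*,M^*,T^*),\qquad (Y^*)_{ji}=(Y_{ij})^*,$$
where $a''=a$.
The simplicial operators and the functors in Lemma \ref{lem:models}(2) and (3) preserve them.
For $n\ge1$, put
$$\Phi_n(\E)=\Phi_n(\E,w)=\big|\,i\mapsto(w\RR_i^{(n)}\E)_h\,\big|,\qquad \RR_i^{(n)}=\RR_i\cdots\RR_i\quad(n\text{ times}).$$

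\begin{corollary}\label{cor:inv}
A form functor which is a derived equivalence induces a homotopy equivalence on $\Phi_n$ for all $n\ge1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:cisinski} and Lemma \ref{lem:models}(1), the functors $\RR_i$, and hence $\RR_i^{(n)}$, preserve derived equivalences.
Apply Theorems \ref{thm:cisinski} and \ref{thm:transfer} in each degree $i$.
\end{proof}

\section{Lifting isotropic objects}\label{sec:lifting}

In this section we compare $\Phi_n(\E,v)$ with $\Phi_n(\E,w)$ for $v\subset w$.
Fibre products of spaces are homotopy fibre products throughout.

\subsection{A criterion for homotopy fibrations}
A simplicial space $V$ is \emph{Segal} if $V_{n+j}\to V_n\times_{V_0}V_j$ is an equivalence for all $n$ and $j$.
Its \emph{reverse} is obtained by reversing the order of the vertices.
We say that a map $p:V\to W$ of simplicial spaces \emph{has lifts} if
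\begin{equation}\label{eq:lifts}
\big|\,k\mapsto V_{k+1}\times_{W_{k+1}}W_1\,\big|\longrightarrow V_0\times_{W_0}W_1
\end{equation}
is an equivalence.
Here $W_1\to W_{k+1}$ repeats the first vertex, and the maps to $V_0$ and $W_0$ take the last vertex.
For nerves of categories, this says that the lifts of an arrow, with a prescribed target, form a contractible category.

\begin{lemma}\label{lem:criterion}
Let $p:V\to W$ be a map of Segal spaces such that $p$ and its reverse have lifts.
Then $|V\times_W\Delta^0|\to|V|\to|W|$ is a homotopy fibration for every vertex $\Delta^0\to W$.
\end{lemma}

\begin{proof}
Pull \eqref{eq:lifts} back along the first vertex map $V_j\to V_0$.
By the Segal condition we obtain an equivalence
\begin{equation}\label{eq:liftsj}
\big|\,k\mapsto V_{k+1+j}\times_{W_{k+1+j}}W_{1+j}\,\big|\longrightarrow V_j\times_{W_j}W_{1+j}.
\end{equation}

For $\sigma:\Delta^n\to W$, write $V_\sigma=V\times_W\Delta^n$.
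Let $X=V_\sigma$, and let $X'\subset X$ be the part over the vertex $0$.
We show that $|X'|\to|X|$ is an equivalence by the argument of Quillen's Theorem A.
Let $Y_{k,j}\subset X_{k+1+j}$ be the part where the first $k+1$ vertices lie over $0$, and let $Y'_{k,j}=X'_{k+1+j}$.
The projections to the first $k+1$ and to the last $j+1$ vertices give a commutative diagram
$$\xymatrix{|X'|\ar@{=}[d]&|Y'|\ar[l]\ar[r]\ar[d]&|X'|\ar[d]\\ |X'|&|Y|\ar[l]\ar[r]&|X|.}$$
Three of the horizontal maps are equivalences because of extra degeneracies.
The fourth is $|Y|\to|X|$.
Over $\tau\in\Delta^n_j$, the map $|Y_{\bullet,j}|\to X_j$ is the fibre of \eqref{eq:liftsj} over the point $\sigma(0,\tau(0),\dots,\tau(j))$ of $W_{1+j}$.
So it is an equivalence too, and the claim follows.

By symmetry, the same holds for the last vertex.
Using the face $\{0,\dots,i\}$, we see that it holds for every vertex $i$.
Hence every map $\Delta^m\to\Delta^n$ over $W$ induces an equivalence on $|V_\sigma|$.
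Now $W$ is the homotopy colimit of its simplices, so $|V|\to|W|$ is the homotopy colimit of the maps $|V_\sigma|\to|\Delta^n|$.
All naturality squares in this diagram are homotopy cartesian.
By Puppe's theorem \cite{Pup} (see also \cite{Rez}), each $|V_\sigma|\to|\Delta^n|$ is then a homotopy pull-back of $|V|\to|W|$.
\end{proof}

\subsection{Isotropic objects}
Let $v\subset w$ be two sets of weak equivalences, possibly equal, each making $\E$ a complicial category with the same duality.
Let $J_k^{vw}$ be the following category.
An object is a symmetric space $(M,q)\in(v\E)_h$ together with a chain
$$T_k\to\cdots\to T_0\xrightarrow{\ t\ }M,\qquad t^*qt=0.$$
A morphism is a map of chains which is in $w$ on the $T_i$ and is a morphism of $(v\E)_h$ on $M$.
Keeping the left half of \eqref{eq:flag} and the form on $M$ defines a functor
\begin{equation}\label{eq:surgery}
(u\RR_{k+1}\E)_h\longrightarrow J_k^{vw}.
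\end{equation}
It is simplicial in $k$, where the simplicial operators act on the first $k+1$ vertices.

\begin{proposition}\label{prop:surgery}
The functor \eqref{eq:surgery} is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:models}(2) and Theorem \ref{thm:transfer}, we may replace $\RR_{k+1}\E$ with $\Mon_k\E$.
A symmetric form on $(T,M,U)$ has components $T_i\to U_i^*$, $q:M\to M^*$ and $\gamma_i:U_i\to T_i^*$, and the first are the transposes of the last.
So an object of $(u\Mon_k\E)_h$ over $(T,M,q)$ consists of a chain $U$, a map $\mu:M\to U_0$ with $\mu t=0$, and a map of chains $\gamma:U\to T^*$, pointwise in $w$, with $\gamma_0\mu=t^*q$.

The functor to $J_k^{vw}$ is fibred: the inverse image of $(U,\mu,\gamma)$ along $(f_T,f_M)$ is $(U,\mu f_M,f_T^*\gamma)$.
Since $t^*qt=0$, the triple $(T^*,t^*q,1)$ is an object of the fibre over $(T,M,q)$, and it is terminal.
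\end{proof}

Let $p:V\to W$ be the evident map, where
$$V_n=|(v\RR_n\E)_h|,\qquad W_n=|(w\RR_n\E)_h|.$$

\begin{proposition}\label{prop:lifts}
The simplicial spaces $V$ and $W$ are Segal, and both $p$ and its reverse have lifts.
\end{proposition}

\begin{proof}
Without forms, the Segal squares are homotopy cartesian by Lemmas \ref{lem:models}(1) and \ref{lem:fibres}(2).
By Theorem \ref{thm:transfer}, they remain so with forms.

Next, by Lemma \ref{lem:models}(3) and Theorem \ref{thm:transfer}, $p$ is degreewise equivalent to the map defined with $\Sq_\bullet\E$ in place of $\RR_\bullet\E$.
The rule $Y\mapsto(Y_{n-i,\,n-j})_{j,i}$ is a duality preserving isomorphism from $\Sq_\bullet\E$ to its reverse.
So $p$ is equivalent to its own reverse, and it suffices to show that $p$ has lifts.

In each of $J_k^{vv}$, $J_k^{vw}$ and $J_k^{ww}$, let $K_k$ be the union of components where the maps $T_k\to\cdots\to T_0$ are in $w$.
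Such a chain maps naturally to the constant chain on $T_0$.
So the inclusions of constant chains
\begin{equation}\label{eq:const}
J_0^{vw}\to K_k^{vw},\qquad J_0^{ww}\to K_k^{ww}
\end{equation}
are homotopy equivalences.
By Proposition \ref{prop:surgery}, it follows that $W_1\to W_{k+1}$ is the inclusion of the components $K_k^{ww}$, and that $V_{k+1}\times_{W_{k+1}}W_1\simeq|K_k^{vv}|$.
Thus we must show that the outer rectangle in
$$\xymatrix{|K_\bullet^{vv}|\ar[r]\ar[d]&|K_\bullet^{vw}|\ar[r]\ar[d]&|K_\bullet^{ww}|\ar[d]\\ V_0\ar@{=}[r]&V_0\ar[r]&W_0}$$
is homotopy cartesian.

By \eqref{eq:const} and Proposition \ref{prop:surgery}, the right square is obtained by taking symmetric spaces in the square with rows $(\RR_1\E,u)\to(\RR_1\E,w)$ and $(\E,v)\to(\E,w)$.
By Theorem \ref{thm:transfer}, we may forget the forms.
By Lemma \ref{lem:models}(1), we are then left with the pull-back of $w\Fun([2],\E)\to w\E$ along $v\E\to w\E$.
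This is homotopy cartesian by Lemma \ref{lem:fibres}(2).

Finally, the top left map is an equivalence, by the argument of Waldhausen's swallowing lemma \cite[1.6.5]{Wal85}.
Let $x$ be $v$ or $w$, and fix a degree $l$ of the nerve.
Then $k\mapsto N_lK_k^{vx}$ is the nerve of the opposite of the following category.
Its objects are the strings
$$(T^0\to M^0)\to\cdots\to(T^l\to M^l)$$
in $J_0^{vx}$, and its morphisms are the maps of strings which are the identity on the $M^a$ and in $w$ on the $T^a$.
The natural maps $T^0\to T^a$ deform this category into the full subcategory where $T^0\to\cdots\to T^l$ are identities.
That subcategory is the same for $x=v$ and $x=w$.
\end{proof}

\subsection{Change of weak equivalences}
The following is the Fibration Theorem of \cite{Sch10} in our setting.

\begin{theorem}\label{thm:fibration}
For all $n\ge1$, the square
$$\xymatrix{\Phi_n(\E^w,v)\ar[r]\ar[d]&\Phi_n(\E,v)\ar[d]\\ \Phi_n(\E^w,w)\ar[r]&\Phi_n(\E,w)}$$
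is homotopy cartesian, and its lower left corner is contractible.
\end{theorem}

\begin{proof}
The category $(w\RR_i^{(n)}\E^w)_h$ has the initial object $0$, which gives the contractibility.
For $n=1$, it is the component of $0$ in $W_i$, and its preimage in $V_i$ is $(v\RR_i\E^w)_h$.
So the case $n=1$ follows from Lemma \ref{lem:criterion} and Proposition \ref{prop:lifts}.

For $n>1$, apply the case $n=1$ to $\RR_i^{(n-1)}\E$ and realize in the direction of $i$.
A degreewise homotopy fibration with degreewise connected base realizes to a homotopy fibration \cite[Lemma 5.2]{Wal78}.
We can restrict to the components of the base point as soon as we know that $i\mapsto\pi_0\Phi_1(\RR_i^{(n-1)}\E,w)$ is a constant simplicial set.
For this it suffices that, for every $\E$ and $i\ge1$, the degeneracy $\E\to\RR_i\E$ is bijective on $\pi_0\Phi_1$.

It is injective, being split by a vertex.
For surjectivity, identify $\underline1$ with the subset $\{i',0',0,i\}$ of $\underline i$.
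For $c\le d$ in this subset, define $r_{cd}:\underline i\to\underline i$ by $r_{cd}(a)=\max(c,\min(a,d))$.
Then $X\mapsto(r_{cd}^*X)_{c\le d}$ is a duality preserving functor $\RR_i\E\to\RR_1\RR_i\E$.
Its two vertices are $X$ and the constant simplex on $X_{0'0}$.
So every symmetric space in $\RR_i\E$ is joined by an edge to a degenerate one.
\end{proof}

\section{Invariance and Localization}\label{sec:GW}

From now on, $\A$, $\B$ and $\A_i$ are dg categories with weak equivalences and duality over a commutative ring containing $\frac12$.
Maps between them are exact dg form functors.
We write $\T\A$ for the triangulated category of $\A$, and $\A^{\ptr}$ for its pretriangulated hull.

We recall the definition of the Grothendieck-Witt spectrum \cite[\S5]{Sch17}.
For $n\ge1$, there is a functorial model $\A^{(n)}$ of $\A^{\ptr}$ with its $n$-th shifted duality.
So $Z^0\A^{(n)}$ is a complicial category with duality whose triangulated category is naturally equivalent to $\T\A$.
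The symmetric spectrum $GW(\A)$ has $n$-th space
$$GW(\A)_n=\Phi_n(Z^0\A^{(n)}).$$
About its bonding maps we need only that they are natural in $\A$.
The shifted spectrum is $GW^{[m]}(\A)=GW(\A^{[m]})$, and $\T\A^{[m]}\simeq\T\A$, so we may take $m=0$ in all proofs.

A map of symmetric spectra which is an equivalence in all positive levels is a stable equivalence.
Likewise, a homotopy fibration in all positive levels is a homotopy fibration of spectra \cite[Theorem 7.4, Proposition 8.8]{MMSS}.

\begin{theorem}[Invariance for $GW$]\label{thm:inv}
If $\A\to\B$ induces an equivalence $\T\A\to\T\B$, then $GW^{[m]}(\A)\to GW^{[m]}(\B)$ is a stable equivalence for all $m\in\Z$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:inv} in each positive level.
\end{proof}

A sequence $\A_0\to\A_1\to\A_2$ is \emph{quasi-exact} if $\T\A_0\to\T\A_1$ is an equivalence onto the kernel of $\T\A_1\to\T\A_2$, and $\T\A_1/\T\A_0\to\T\A_2$ is an equivalence.
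Whenever the composite is zero on $\T$, we have a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{\A_0\ar[r]\ar[d]&\A_1\ar[d]\\ \A_2^w\ar[r]&\A_2.}}
\end{equation}

\begin{theorem}[Localization for $GW$]\label{thm:loc}
For a quasi-exact sequence and any $m\in\Z$, the functor $GW^{[m]}$ sends \eqref{eq:square} to a homotopy cartesian square with contractible lower left corner.
Thus there is a homotopy fibration
$$GW^{[m]}(\A_0)\to GW^{[m]}(\A_1)\to GW^{[m]}(\A_2).$$
\end{theorem}

\begin{proof}
Fix $n\ge1$ and put $\E_i=Z^0\A_i^{(n)}$, with weak equivalences $v$.
Let $w$ be the set of maps in $\E_1$ which become weak equivalences in $\E_2$.
Consider the square with rows $(\E_1^w,v)\to(\E_1,v)$ and $(\E_2^v,v)\to(\E_2,v)$.
It receives a map from level $n$ of \eqref{eq:square}, and a map from the square of categories in Theorem \ref{thm:fibration} for $\E_1$.
By quasi-exactness, both maps are derived equivalences at every corner.
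So Corollary \ref{cor:inv} and Theorem \ref{thm:fibration} prove the assertion in level $n$.
\end{proof}

\begin{remark}
The Bott sequence, with which the original proof begins, is now an application.
The sequence $\A\to\Fun([1],\A)\to\A^{[1]}$ given by the cone functor is quasi-exact for pretriangulated $\A$, and the Additivity Theorem of \cite{Sch10} identifies $GW$ of its middle term with $K(\A)$.
As Schlichting points out \cite[Remark 6.7]{Sch17}, Theorem \ref{thm:loc} therefore implies the Bott sequence and Karoubi's Fundamental Theorem.
We do not use these consequences.
\end{remark}

\section{The Karoubi-Grothendieck-Witt spectrum}\label{sec:KGW}

A map $\A\to\B$ is a \emph{Morita equivalence} if $\T\A\to\T\B$ is fully faithful and dense, that is, every object of $\T\B$ is a direct factor of an object in the image.
A sequence $\A_0\to\A_1\to\A_2$ is \emph{Morita exact} if its composite is zero on $\T$, the functor $\T\A_0\to\T\A_1$ is fully faithful, and $\T\A_1/\T\A_0\to\T\A_2$ is fully faithful and dense.

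Let $S$ be the suspension ring: the ring of row- and column-finite integer matrices indexed by $\mathbb N$, modulo the finite ones, with transposition as involution.
It is flat over $\Z$, and $S\oplus S\cong S$ as $S$-modules.
Put $S\A=S\otimes_\Z\A$, with acyclic objects generated by the $SX$ for $X\in\A^w$.
The spectrum $\KGW(\A)$ is the telescope of
$$GW(\A)\xrightarrow{\ \sigma\ }\Omega\,GW(S\A)\xrightarrow{\ \Omega\sigma\ }\Omega^2GW(S^2\A)\longrightarrow\cdots,$$
and $\KGW^{[m]}(\A)=\KGW(\A^{[m]})$.
About $\sigma$ we need only that it is natural in $\A$.

In \cite[\S8]{Sch17} this sequence is packaged as a bispectrum in order to retain products.
The results below hold for that model too, since a map of bispectra which is an equivalence on telescopes is a stable equivalence, by the argument of \cite[Theorem 3.1.11]{HSS}.

The next lemma is standard; compare \cite[Proposition 1.6.3]{Dri}.

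\begin{lemma}\label{lem:S}
\begin{enumerate}
\item If $\A\to\B$ is a Morita equivalence, then $\T S\A\to\T S\B$ is an equivalence.
\item If $\A_0\to\A_1\to\A_2$ is Morita exact, then so is $S\A_0\to S\A_1\to S\A_2$, and $\T S\A_1/\T S\A_0\to\T S\A_2$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $X,Y\in\A^{\ptr}$ we have
\begin{equation}\label{eq:hom}
S\otimes\T\A(X,Y)\cong\T S\A(SX,SY).
\end{equation}
Write $[\ ,\ ]$ for maps in the homotopy categories, before weak equivalences are inverted.
By flatness, $S\otimes[X,Y]\cong[SX,SY]$.
Consider the cohomological functor $h=\colim_{Y'}[-,SY']$ on the homotopy category of $(S\A)^{\ptr}$, where $Y\to Y'$ runs over the filtered category of weak equivalences up to homotopy.
Then $h(SX)=S\otimes\T\A(X,Y)$.
This vanishes for acyclic $X$, so $h$ inverts weak equivalences.
Letting $Z'\to Z$ run over the weak equivalences, we obtain
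$$h(Z)=\colim_{Z'}h(Z')=\colim_{Y'}\T S\A(Z,SY')=\T S\A(Z,SY),$$
which proves \eqref{eq:hom}.

The objects $SX$ generate $\T S\A$ as a triangulated category.
So, by \eqref{eq:hom}, $S$ preserves full faithfulness on $\T$, and it preserves Morita equivalences.
Since $SX\oplus SX\cong SX$, we have $K_0(\T S\A)=0$.
Dense strictly full triangulated subcategories correspond to subgroups of $K_0$ \cite[Theorem 2.1]{Tho}, so (1) follows.

For (2), we may assume by (1) that the $\A_i$ are pretriangulated.
Let $\A_1'$ be $\A_1$ with weak equivalences the maps which are invertible in $\T\A_1/\T\A_0$.
Then $\T S\A_1'=\T S\A_1/\T S\A_0$, and $\A_1'\to\A_2$ is a Morita equivalence.
Now apply (1).
\end{proof}

\begin{theorem}[Invariance for $\KGW$]\label{thm:Kinv}
A Morita equivalence $\A\to\B$ induces a stable equivalence $\KGW^{[m]}(\A)\to\KGW^{[m]}(\B)$ for all $m\in\Z$.
\end{theorem}

\begin{proof}
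By Lemma \ref{lem:S}(1) and Theorem \ref{thm:inv}, it induces an equivalence on every term of the telescope except possibly the first.
\end{proof}

\begin{theorem}[Localization for $\KGW$]\label{thm:Kloc}
For a Morita exact sequence and any $m\in\Z$, the functor $\KGW^{[m]}$ sends \eqref{eq:square} to a homotopy cartesian square with contractible lower left corner.
Thus there is a homotopy fibration
$$\KGW^{[m]}(\A_0)\to\KGW^{[m]}(\A_1)\to\KGW^{[m]}(\A_2).$$
\end{theorem}

\begin{proof}
The lower left corner is contractible by Theorem \ref{thm:Kinv}.
Write $\square$ for \eqref{eq:square}, and write $D(\square)$ for the total cofibre of $GW(\square)$.
The total cofibre of $\KGW(\square)$ is the telescope of the spectra $\Omega^nD(S^n\square)$.
So it suffices to show that $\sigma:D(S^n\square)\to\Omega D(S^{n+1}\square)$ is null for $n\ge1$.

Let $\mathscr N\subset(S^n\A_1)^{\ptr}$ be the full subcategory of objects which vanish in $\T S^n\A_2$.
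By Lemma \ref{lem:S}(2), the sequence $\mathscr N\to(S^n\A_1)^{\ptr}\to(S^n\A_2)^{\ptr}$ is quasi-exact.
Its square $\square'$ receives a map from $S^n\square$ which is a Morita equivalence at every corner.
Consider the commutative diagram
$$\xymatrix{D(S^n\square)\ar[r]^-{\sigma}\ar[d]&\Omega D(S^{n+1}\square)\ar[d]\\ D(\square')\ar[r]^-{\sigma}&\Omega D(S\square').}$$
The lower left term is contractible by Theorem \ref{thm:loc}.
The right vertical map is an equivalence by Lemma \ref{lem:S}(1) and Theorem \ref{thm:inv}.
Hence the top map is null.
\end{proof}

\end{document}
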